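\documentclass{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\pf}{\noindent{\sl Proof.\/ }}
\newcommand{\eop}{\hspace*{\fill}$\Box$\par\medskip}
\newcommand{\LO}{\mathbf{LO}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ot}{\mathbf{o}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\Live}{\mathrm{Live}}
\newcommand{\hgt}{\mathbf{ht}}
\newcommand{\pred}{\mathsf{pred}}
\newcommand{\gd}{\mathsf{if}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\ooo}{\omega^{\omega^\omega}}

\title{Algebraic Ordinals over Arbitrary Operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Sigma$ be a finite set of continuous operations on linear orders that
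preserve well-orders and include $1$ and $+$, and let $C$ enumerate the ordinals
closed under $\Sigma$. We prove that if the operations are dilators, then the
ordinals defined by recursion schemes of order $n\geq 1$ over $\Sigma$ have
supremum $C(\theta_n)$, where $\theta_n$ is a tower of $n+1$ $\omega$'s.
For example, with sum, product and exponentiation, first-order schemes define
exactly the ordinals less than $\varepsilon_{\omega^\omega}$. For arbitrary
operations the optimal bound at order $1$ is $C(\ooo)$, and at order $2$ all
computable ordinals can occur.
\end{abstract}

\section{Introduction}

A system of fixed point equations has a canonical solution over linear orders
whenever the operations in it are continuous functors \cite{BEMezei}. With the
sum operation alone, the equation $X=1+X$ defines $\omega$. With product and
exponentiation, the equations
\[
Y=1+\omega\times Y,\qquad Z=\omega^Z
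\]
define $\omega^\omega$ and $\varepsilon_0$. The unknowns may also take
parameters. In the system
\begin{eqnarray*}
S&=&G(1)\\
G(x)&=&x+G(F(x))\\
F(x)&=&x+F(\omega^{x+1}),
\end{eqnarray*}
the functor $F$ sends an ordinal to the next $\varepsilon$-number, and $S$ is
$\varepsilon_\omega$. A system without parameters has order $0$, and one whose
parameters are linear orders has order $1$. Allowing functions as parameters
gives the systems, or recursion schemes, of higher order.

For $1$ and $+$, Bloom and \'Esik \cite{BE} proved that the ordinals defined at
order $1$, the algebraic ordinals, are those less than $\ooo$. At order $0$ the
bound is $\omega^\omega$ \cite{Heilbrunner}. Put
\[
\theta_0=\omega,\qquad \theta_{n+1}=\omega^{\theta_n}.
\]
The bound $\theta_{n+1}$ for order $n$ was conjectured in \cite{BE}, and Braud
and Carayol \cite{BC} proved it for safe schemes; see also \cite{Braud}. The
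first-order bound has been extended to scattered orders \cite{BEscattered} and
to context-free languages \cite{EI}. In all of these results, orders are built
by sums. Equations of order $0$ with a product lead to tree automatic structures
\cite{Colcombet}, whose ordinals are again those less than $\ooo$
\cite{Delhomme}. The fixed points of a single normal functor are studied in
\cite{Aczel,FR}.

In this paper we show that the theorem of Bloom and \'Esik is one case of a law
that does not depend on the operations. Let $\Sigma$ be any finite set of
dilators in the sense of Girard \cite{Girard}, containing $1$ and $+$. Let
$C(\alpha)$ be the $\alpha$th ordinal above $\omega$ that is closed under
$\Sigma$. We prove (Theorem~\ref{main}) that \emph{for every $n\geq1$, the
ordinals defined by schemes of order $n$ over $\Sigma$ form a cofinal subset of
$C(\theta_n)$.} Safety is not assumed. For the usual operations, the definable
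ordinals are exactly those less than the entries of the following table, in
which $\varphi$ is the binary Veblen function.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{l|ccc}
\text{operations}&\text{order }1&\text{order }n\geq1&\text{all orders}\\ \hline
1,\ +&\ooo&\theta_{n+1}&\varepsilon_0\\
1,\ +,\ \times&\omega^{\ooo}&\theta_{n+2}&\varepsilon_0\\
1,\ +,\ \times,\ \omega^X&\varepsilon_{\omega^\omega}&\varepsilon_{\theta_n}&\varepsilon_{\varepsilon_0}\\
1,\ +,\ \times,\ \omega^X,\ \varphi&\Gamma_{\omega^\omega}&\Gamma_{\theta_n}&\Gamma_{\varepsilon_0}
\end{array}
\]

A dilator is a continuous functor that preserves well-orders and intersections.
Preservation of intersections is needed neither to solve equations nor to
define $C$, so one would like to remove it. We determine what happens then
(Theorem~\ref{main2}). The bound $C(\theta_0)$ at order $0$ remains valid. At
order $1$ the optimal bound rises from $C(\theta_1)$ to $C(\theta_2)$. At order
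$2$, two very simple operations together with $1$ and $+$ define every
computable ordinal.

The difficulty in the upper bounds is that a canonical solution is a colimit,
and its order type need not be the supremum of the order types of its
approximations. Over $1$ and $+$, for instance, all the approximations are
finite. Following \cite{Courcelle,BE}, we first solve the system over trees. We
then show that if the value of a tree is well-ordered, the part of the tree that
matters has an ordinal Strahler number $s$, and the value is less than $C(s+1)$.
This holds for every tree and for all operations. It remains to bound $s$ for
the trees generated by schemes.

Section~\ref{sec-basics} introduces operations, trees and schemes.
Section~\ref{sec-closure} contains the lower bounds. Section~\ref{sec-trees}
bounds the value of a tree in terms of a Strahler number, and
Section~\ref{sec-schemes} estimates these numbers and derives the main theorems.
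Section~\ref{sec-conclude} lists some open questions. Two translations of
schemes used in Section~\ref{sec-schemes} are given in the Appendix.

\section{Linear orders, operations, trees, and schemes}\label{sec-basics}

\subsection{Linear orders and operations}

Let $\LO$ be the category of countable linear orders and strictly increasing
maps. The colimit of an $\omega$-chain in $\LO$ is its union. We write
$|X|\in\N\cup\{\omega\}$ for the \textbf{size} of $X$, and $\ot(X)$ for its order
type. An ordinal is identified with the well-order of all smaller ordinals. The
\textbf{position} of an element in a well-order is the order type of the set of
its predecessors.

\begin{definition}
An \textbf{operation} is a functor $D:\LO^k\to\LO$, $k\geq0$, that preserves
colimits of $\omega$-chains and takes tuples of well-orders to well-orders. For
suborders $Y_i\subseteq X_i$ we regard $D(\bar Y)$ as a suborder of $D(\bar X)$.
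The operation is a \textbf{dilator} if
$D(\bar Y)\cap D(\bar Z)=D(\bar Y\cap\bar Z)$ for all $\bar Y,\bar Z\subseteq\bar X$.
A \textbf{signature} is a finite set of operations containing the constant $1$
and the sum $+$.
\end{definition}

Sum is a dilator. So is the product $X\times Y$, ordered by last differences,
and so is $\omega^X$, the lexicographic order of the finite nonincreasing
sequences in $X$. Another example is the Veblen order $\varphi(X,Y)$ of
\cite{MM}, which consists of the terms in normal form over symbols indexed by
$X$ and $Y$. On well-orders these give the ordinal functions of the same names.

\textit{Throughout the paper, $\Sigma$ is a signature.} A countable ordinal
$\gamma>\omega$ is \textbf{closed} if $\ot(D(\bar\alpha))<\gamma$ for all
$D\in\Sigma$ and all tuples $\bar\alpha$ of ordinals less than $\gamma$. The
closed ordinals form a closed unbounded set of countable ordinals, so their
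increasing enumeration $C(0),C(1),\ldots$ is continuous. If $\gamma$ is closed
and $\beta<\gamma$, then $\beta+\gamma=\gamma$. Hence the sum of a strictly
increasing sequence of closed ordinals, of length at most $\omega$, is its
supremum.

We call $\Sigma$ \textbf{gapless} if every countable $\alpha>\omega$ that is not
closed equals $\ot(D(\bar\beta))$ for some $D\in\Sigma$ and some ordinals
$\beta_i<\alpha$. By the Cantor and Veblen normal forms, the four signatures in
the table are gapless. For them, $C(\alpha)$ is respectively
\begin{equation}\label{eq-C}
\omega^{2+\alpha},\qquad \omega^{\omega^{1+\alpha}},\qquad
\varepsilon_\alpha,\qquad \Gamma_\alpha .
\end{equation}

\subsection{Patterns}

Let $D$ be a $k$-ary operation. A \textbf{pattern} of \textbf{shape}
$\bar m\in\N^k$ is an element $d\in D(\bar m)$. Its \textbf{places} in argument
$j$ are the elements of $m_j$. The pattern \textbf{fits} $\bar X$ if
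$m_i\leq|X_i|$ for all $i$. Suppose that $a=(a_1,\ldots,a_k)$, where $a_i$ is a
strictly increasing list of $m_i$ elements of $X_i$. Then $a$ is a morphism
$\bar m\to\bar X$, and we call $d(a)=D(a)(d)$ an \textbf{instance} of $d$.

By continuity, $D(\bar X)$ is the union of the orders $D(\bar Y)$ with
$\bar Y\subseteq\bar X$ finite. Thus each of its elements is an instance of a
pattern, and $|D(\bar X)|$ is a monotone function of the sizes $|X_i|$. Two
instances $d(a)$ and $d'(a')$ both lie in $D(a\cup a')$. Therefore their
comparison depends only on $d$, $d'$, and the order relations between the entries
of $a_i$ and $a'_i$, for each $i$. We refer to this fact as
\textbf{indiscernibility}.

A place of $d$ is \textbf{moving} if raising the entry at this place, and no
other entry, changes the instance. By indiscernibility this does not depend on
the entries. The next fact is standard for dilators \cite{Girard}.

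\begin{lemma}\label{mono}
If $a\leq a'$ entrywise, then $d(a)\leq d(a')$. Equality holds if and only if
$a$ and $a'$ agree at all moving places.
\end{lemma}
\pf Suppose that raising a single entry lowers the instance. Let this entry run
through an increasing $\omega$-sequence in a well-order, keeping the other
entries fixed and the other arguments finite. The instances form an infinite
descending chain, although $D$ preserves well-orders. So raising the entry at a
moving place raises the instance. Now pass from $a$ to $a'$ by raising the
entries of each list one at a time, from the last to the first. \eop

Argument $j$ is \textbf{active} in $D(\bar X)$ if some pattern that fits $\bar X$
has a moving place in argument $j$. This depends only on the sizes $|X_i|$, and
it remains true when they increase.

\begin{lemma}\label{inactive}
If $X_j$ is infinite and $j$ is not active, then replacing $X_j$ by $\omega$ does
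not change the order type of $D(\bar X)$.
\end{lemma}
\pf Put any infinite order in argument $j$, and let $d$ be a fitting pattern. If
$a$ and $a'$ differ only in argument $j$, then $d(a)=d(\max(a,a'))=d(a')$ by
Lemma~\ref{mono}, where the maximum is taken entrywise. Hence every inclusion of
infinite orders in argument $j$ induces a surjection. Apply this to the
inclusions of $X_j$ and $\omega$ in $X_j+\omega$. \eop

\subsection{Trees and their values}

A \textbf{tree} over a finite ranked alphabet is a finite or infinite term, in
which the additional constant $\bot$ may occur. A subtree consists of a node and
all its descendants.

Let $t$ be a tree over $\Sigma$. Replace the subtrees at depth $n$ by $\bot$ and
evaluate the resulting finite term, reading $\bot$ as the empty order. The maps
out of the empty order connect these values into an $\omega$-chain. Its colimit
is the \textbf{value} $\val(t)$, and we write $\val_n(t)\subseteq\val(t)$ for the
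image of its $n$th member. Thus $\val_0(t)=\emptyset$ and
$\val(t)=\bigcup_n\val_n(t)$. If $t=D(t_1,\ldots,t_k)$, continuity lets us
identify $\val(t)$ with $D(\val(t_1),\ldots,\val(t_k))$ in such a way that
\begin{equation}\label{eq-approx}
\val_{n+1}(t)=D(\val_n(t_1),\ldots,\val_n(t_k)).
\end{equation}
For example, the value of $t_0+(t_1+(t_2+\cdots))$ is the ordered sum of the
orders $\val(t_i)$. The value of a tree over $\{1,+\}$ is its frontier, the set of
leaves labeled $1$ ordered from left to right.

\subsection{Schemes and definable ordinals}

\textbf{Types} are built from the ground type $o$ by $\to$. The \textbf{order} of
$o$ is $0$, and that of $\tau_1\to\cdots\to\tau_m\to o$, $m\geq1$, is one more than
the largest order of a $\tau_i$. A symbol of rank $k$ has type $o^k\to o$.
\textbf{Terms} are built by application from symbols, typed variables and typed
nonterminals. A term is closed if it has no variables.

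A \textbf{scheme} has finitely many nonterminals, among them a start symbol
$S$ of type $o$. For each nonterminal $F$ it has one equation
\[
F\,y_1\cdots y_m=t_F,
\]
where both sides have type $o$ and the variables of $t_F$ are among the $y_i$.
The scheme has \textbf{order $n$} if the types of its nonterminals have order at
most $n$.

Let $M$ be a ground term whose variables are ground. To obtain its tree $T(M)$,
rewrite the head nonterminal by its equation as long as possible. If this ends
with $f\,M_1\cdots M_k$, where $f$ is a symbol or a variable, then
$T(M)=f(T(M_1),\ldots,T(M_k))$. If it does not end, then $T(M)=\bot$. The map $T$
commutes with substitution for ground variables. The scheme \textbf{generates}
$T(S)$. Over $\Sigma$, the value of a closed ground term $M$ is $\val(T(M))$.

\begin{definition}
An ordinal is \textbf{$n$-definable over $\Sigma$} if it is the order type of the
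value of a tree generated by a scheme of order $n$ over $\Sigma$.
\end{definition}

The algebraic ordinals of \cite{BE} are the ordinals that are $1$-definable over
$\{1,+\}$.

\section{Closure properties of definable ordinals}\label{sec-closure}

The $n$-definable ordinals are clearly closed under the operations of $\Sigma$.
The equations $\mathbf0=\mathbf0$ and $\Omega=1+\Omega$ define $0$ and $\omega$.
Hence transfinite induction gives:

\begin{lemma}\label{gapless}
If $\Sigma$ is gapless and all closed ordinals less than a countable ordinal
$\gamma$ are $n$-definable, then so are all ordinals less than $\gamma$. \eop
\end{lemma}

We now construct closed ordinals. We introduce infinitely many equations, but
each term depends on only finitely many of them.

\subsection{Iteration}

Let $H(x)$ be the sum of the terms $D(x,\ldots,x)$, $D\in\Sigma$, in any order,
and put
\[
N\,x=x+N(H(x)).
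\]
If $\alpha$ is an infinite ordinal, the ordinals $H^i(\alpha)$ increase strictly,
because $+\in\Sigma$. Their supremum is the least closed ordinal above $\alpha$,
and so it is also their sum. Thus $N$ sends $\alpha$ to the next closed ordinal.

We iterate $N$ in higher types, in the manner of Gentzen's jump; compare
\cite{Danner}. Let $\sigma_0=o$ and $\sigma_{k+1}=\sigma_k\to\sigma_k$, so that
$\sigma_k$ has order $k$. A closed term of type $\sigma_0$ has \textbf{strength}
$\alpha$ if its value has order type $C(\alpha)$. A closed term $M$ of type
$\sigma_{k+1}$ has strength $\alpha$ if $MP$ has strength $\xi+\omega^\alpha$
whenever $P$ has strength $\xi$. Thus $Z_0=N\Omega$ and $Z_1=N$ have strength $0$.

\begin{lemma}\label{iterate}
\begin{itemize}
\item[(a)] Let $M,M_0,M_1,\ldots$ be closed terms of type $\sigma_k$, where $M_i$
has strength $\alpha_i$ and $\alpha_0<\alpha_1<\cdots$. Suppose that
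$T(M\bar P)=T(M_0\bar P)+(T(M_1\bar P)+\cdots)$ for every full list $\bar P$ of
closed arguments. Then $M$ has strength $\sup_i\alpha_i$.
\item[(b)] Let $f,g$ be closed terms of type $\sigma_{k+1}$ such that
$g\,x\,\bar y$ rewrites to $x\,\bar y+g\,(f\,x)\,\bar y$. If $f$ has strength
$\alpha$, then $g$ has strength $\alpha+1$.
\end{itemize}
\end{lemma}
\pf (a) Let $\alpha=\sup_i\alpha_i$. For $k=0$, the sum of the ordinals
$C(\alpha_i)$ is $C(\alpha)$. For $k>0$, let $P$ have strength $\xi$, and apply
the induction hypothesis to $MP$ and the terms $M_iP$. It gives the strength
$\sup_i(\xi+\omega^{\alpha_i})=\xi+\omega^\alpha$.

(b) If $P$ has strength $\xi$, then $f^iP$ has strength $\xi+\omega^\alpha\times i$.
By (a), $gP$ has strength $\xi+\omega^{\alpha+1}$. \eop

\begin{proposition}\label{lower}
If $n\geq1$ and $\alpha<\theta_n$, then $C(\alpha)$ is $n$-definable.
\end{proposition}
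\pf For $2\leq k\leq n$, introduce a nonterminal $Z_k$ of type $\sigma_k$ with
\[
Z_k\,f\,x\,\bar y=x\,\bar y+Z_k\,f\,(f\,x)\,\bar y .
\]
By Lemma~\ref{iterate}(b), $Z_k$ adds $1=\omega^0$ to the strength of its
argument, so it has strength $0$. Next let $F_0=Z_n$, and introduce nonterminals
of type $\sigma_n$ with
\[
F_{r+1}\,x\,\bar y=x\,\bar y+F_{r+1}\,(F_r\,x)\,\bar y .
\]
Then $F_r$ has strength $r$, so every strength less than $\theta_0$ occurs in
type $\sigma_n$. If $M_1,\ldots,M_r$ have type $\sigma_{k+1}$ and strengths
$\alpha_1,\ldots,\alpha_r$, then
\begin{equation}\label{eq-cnf}
M_r(\cdots(M_1Z_k)\cdots)\quad\text{has strength}\quad
\omega^{\alpha_1}+\cdots+\omega^{\alpha_r}.
\end{equation}
By the Cantor normal form and induction on $i\leq n$, every strength less than
$\theta_i$ occurs in type $\sigma_{n-i}$. Take $i=n$. \eop

\subsection{Two operations that are not dilators}

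Define
\[
\pred(X)=\{x\in X: y<x\text{ for some }y\in X\},\qquad
\gd(X,Y)=\begin{cases}Y&\text{if }X\neq\emptyset,\\ \emptyset&\text{if }X=\emptyset,\end{cases}
\]
with the evident action on morphisms. Both are operations. On finite orders
$\pred$ is the predecessor function, with $\pred(0)=0$. Adding them to a
signature does not change its closed ordinals, but it may make more of these
ordinals definable.

\begin{proposition}\label{lower1}
If $\pred,\gd\in\Sigma$ and $\alpha<\theta_2$, then $C(\alpha)$ is $1$-definable.
\end{proposition}
\pf By (\ref{eq-cnf}), it suffices to obtain every strength less than
$\omega^\omega$ in type $\sigma_1$. Fix $k\geq1$ and ground variables
$\bar y=(y_0,\ldots,y_{k-1})$. Let
\[
\bar y^{-i}=(\mathbf0,\ldots,\mathbf0,\pred(y_i),y_{i+1},\ldots,y_{k-1}),
\]
and let $\bar y^{+i}$ be $\bar y$ with $y_i$ replaced by $1+y_i$. Consider the
first-order equations
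\begin{eqnarray*}
J\,\bar y\,x&=&N\,x+\gd(y_{k-1},R_{k-1}\,\bar y^{-(k-1)}\,x)+\cdots+\gd(y_0,R_0\,\bar y^{-0}\,x)\\
R_0\,\bar y\,x&=&x+R_0\,\bar y\,(J\,\bar y\,x)\\
R_i\,\bar y\,x&=&J\,\bar y\,x+R_i\,\bar y^{+(i-1)}\,x\qquad(0<i<k).
\end{eqnarray*}
For closed terms $\bar M$ with finite values $m_0,\ldots,m_{k-1}$, put
$\|\bar M\|=\omega^{k-1}m_{k-1}+\cdots+\omega m_1+m_0$. We show by induction on
$\|\bar M\|$ that $J\bar M$ has strength $\|\bar M\|$.

Suppose that $m_i>0$. Then $R_i\bar M^{-i}$ has strength
\[
\alpha_i=\|\bar M^{-i}\|+\omega^i=\omega^{k-1}m_{k-1}+\cdots+\omega^im_i .
\]
For $i=0$ this follows from the induction hypothesis and
Lemma~\ref{iterate}(b). For $i>0$ it follows from Lemma~\ref{iterate}(a), since
the successive summands are terms $J\bar M'$ with
$\|\bar M'\|=\|\bar M^{-i}\|+\omega^{i-1}r<\|\bar M\|$, for $r=0,1,\ldots$.

Let $P$ have strength $\xi$. The nonempty summands of $J\bar MP$ are $C(\xi+1)$,
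followed by the ordinals $C(\xi+\omega^{\alpha_i})$ with $m_i>0$, in decreasing
order of $i$. They increase strictly, so their sum is the last of them, namely
$C(\xi+\omega^{\|\bar M\|})$. \eop

\begin{proposition}\label{lower2}
For $n\geq2$, an ordinal is $n$-definable over $\{1,+,\pred,\gd\}$ if and only if
it is computable.
\end{proposition}
\pf The value of a scheme over this signature is the colimit of a computable
chain of finite orders, obtained by unfolding the equations. So a definable
ordinal is computable.

Conversely, let $\prec$ be a computable well-order on $\N$. For
$a,b\in\N\cup\{-\infty,\infty\}$, let the procedure $R(a,b)$ search for the
numerically least $c$ with $a\prec c\prec b$, and then produce the tree
$R(a,c)+(1+R(c,b))$. An unsuccessful search produces $\bot$. Each number is found
exactly once in $R(-\infty,\infty)$, so the frontier of this tree is isomorphic
to $(\N,\prec)$. Counter machines compute all partial recursive functions
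\cite{Minsky}. Hence the tree is produced by a counter machine with two
additional instructions: one outputs the leaf $1$, and the other outputs $+$ and
continues in two states, each with a copy of the counters. We may assume that
only positive counters are decremented.

Take a nonterminal for each state. Represent a counter by four parameters
$(u,v,f,g)$. Here $u,v$ are ground terms with finite values $i\geq j$, and $f,g$
have type $o\to o$ and act as $\pred^i$ and $\pred^j$. The content of the counter
is $i-j$. Introduce the equations $I\,x=x$ and $B\,f\,x=\pred(f\,x)$. The
initial counter is $(\mathbf0,\mathbf0,I,I)$. Incrementing gives $(1+u,v,Bf,g)$, and
decrementing gives $(u,1+v,f,Bg)$. A test that continues with $M_{>}$ if the
counter is positive and with $M_{=}$ if it is zero becomes
\[
\gd(g\,u,\ M_{>})+\gd(f\,(1+v),\ M_{=}).
\]
The first guard is nonempty exactly when $i>j$, and the second exactly when
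$i=j$. So the test acts as the identity on the value of the correct continuation
and discards the other. The two output instructions are translated by $1$ and
$+$. This scheme has order $2$, and its value is the frontier of
$R(-\infty,\infty)$. \eop

\section{Trees with well-ordered values}\label{sec-trees}

In this section the operations are arbitrary, and the trees need not be
generated by schemes.

\subsection{Strahler numbers}

Let $B$ be a nonempty rooted tree; labels play no role here. A \textbf{path}
starts at the root, and either is infinite or stops at any node. Its
\textbf{side trees} are the subtrees rooted at those children of its nodes that
are not on the path. By transfinite recursion, the \textbf{Strahler number}
$s(B)$ is the least ordinal $\alpha$ such that, for some path, all side trees have
Strahler numbers less than $\alpha$. It need not exist. This is a variant of the
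Cantor--Bendixson rank, which is used for frontiers in \cite{BC}.

\begin{lemma}\label{strahler}
Suppose that $s(B)$ exists.
\begin{itemize}
\item[(a)] If $B'$ is a subtree of $B$, or a nonempty subset closed under
ancestors, then $s(B')$ exists and $s(B')\leq s(B)$.
\item[(b)] Every $\beta\leq s(B)$ is the Strahler number of a subtree of $B$.
\item[(c)] If $B'$ is obtained by replacing some leaves of $B$ by trees of
Strahler number at most $\mu$, then $s(B')\leq\mu+1+s(B)$.
\end{itemize}
\end{lemma}
\pf We prove (a) and (c) by induction on $s(B)$, using a path $\pi$ that
witnesses $s(B)$. In (a), if $B'$ lies in a side tree, the induction hypothesis
applies. Otherwise use the path $\pi\cap B'$, whose side trees are
ancestor-closed subsets of side trees of $\pi$. In (c), use $\pi$ itself. A side
tree with number $\beta<s(B)$ turns into one with number at most $\mu+1+\beta$. If
$\pi$ ends in a replaced leaf, the new side trees have numbers at most $\mu$.

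For (b), choose a subtree whose number is least subject to being at least
$\beta$. The side trees of a witnessing path have numbers less than $\beta$, so
the chosen subtree has number $\beta$. \eop

\subsection{Live arguments}

Argument $j$ is \textbf{live} in $D(\bar X)$ if it is active and $X_j$ is
infinite. For an infinite well-order $X$, let $\lambda(X)$ be the largest limit
ordinal not exceeding $\ot(X)$. In the next lemma the orders $X_i$ are not
assumed to be well-ordered.

\begin{lemma}\label{live}
Suppose that $D\in\Sigma$ and that $Z=D(\bar X)$ is well-ordered.
\begin{itemize}
\item[(a)] If $j$ is live, then $X_j$ is well-ordered, $Z$ is infinite, and
$\lambda(X_j)\leq\lambda(Z)$.
\item[(b)] There is at most one live $j$ with $\lambda(X_j)=\lambda(Z)$.
\item[(c)] If $\gamma$ is closed and $\ot(X_j)<\gamma$ for all live $j$, then
$\ot(Z)<\gamma$.
\end{itemize}
\end{lemma}
\pf (a) Take a fitting pattern, of shape $\bar m$, with a moving place in
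argument $j$, and fix its entries in the other arguments. An infinite descending
chain in $X_j$, cut into blocks of $m_j$ elements, would give an infinite
descending chain of instances by Lemma~\ref{mono}. So we may identify $X_j$ with
an ordinal. The lists $(\xi,\xi+1,\ldots,\xi+m_j-1)$, for $\xi<\lambda(X_j)$, give a
strictly increasing family of instances $z_\xi$.

(b) Suppose that $j\neq j'$ are live and $\lambda(X_j)=\lambda(X_{j'})=\lambda$. Form
families $z_\xi$ and $z'_\eta$ as in (a), choosing all fixed entries in $X_j$ and
$X_{j'}$ below some $b<\omega$. By indiscernibility, the comparison of $z_\xi$ with
$z'_\eta$ is the same for all $\xi,\eta\in[b,\lambda)$. It is not equality, since
the families are strictly increasing. So one of the two families, restricted to
$[b,\lambda)$, lies entirely below the other. Hence
$\lambda(Z)\geq\lambda+\lambda>\lambda$.

(c) By Lemma~\ref{inactive}, we may replace the infinite arguments that are not
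live by $\omega$. Then all arguments are ordinals less than $\gamma$. \eop

The following lemma is the main step. It says that an operation that does not
increase $\lambda$ cannot carry an element across a closed ordinal, except into
the finite set of positions from $\lambda$ on.

\begin{lemma}\label{middle}
Suppose that $D\in\Sigma$, that $Z=D(\bar X)$ is well-ordered, and that $\gamma$
is closed. Let $j$ be live with $\lambda(X_j)=\lambda(Z)=\lambda>\gamma$, and let
$\ot(X_i)<\gamma$ for all other live $i$. Call an element of $X_j$ or $Z$
\textbf{middle} if its position is in $[\gamma,\lambda)$. If $z=d(a)\in Z$ and no
entry of $a_j$ is middle, then $z$ is not middle.
\end{lemma}
\pf Identify $X_j$ with an ordinal. For $\omega\leq\beta<\gamma$, let
$Z_\beta\subseteq Z$ be obtained by restricting argument $j$ to $\beta$. By
Lemma~\ref{live}(c), $\ot(Z_\beta)<\gamma$. Note also that $\beta+\omega<\gamma$, and
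that $[\beta,\lambda)$ has order type $\lambda$.

Consider any instance $y\in Z$ of a pattern, and any such $\beta$. For
$\xi\in[\beta,\lambda)$, let $y^\xi$ be the instance obtained by replacing those
entries in argument $j$ that are at least $\beta$ by $\xi,\xi+1,\ldots$, in this
order. By Lemma~\ref{mono} there are two possibilities.
\begin{itemize}
\item[(i)] None of the replaced entries is at a moving place. Then
$y=y^\beta\in Z_{\beta+\omega}$.
\item[(ii)] The elements $y^\xi$ form a strictly increasing family of order type
$\lambda$.
\end{itemize}

Apply this to $z$, with $\beta$ above all entries of $a_j$ that are less than
$\gamma$. The replaced entries are then at least $\lambda$. In case (ii) we have
$z^\xi<z$ for all $\xi$, so the position of $z$ is at least $\lambda$.

In case (i), write $z$ as an instance whose entries in argument $j$ are below
$\beta'=\beta+\omega$. Suppose that the position of $z$ is at least $\gamma$. Since
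$\ot(Z_{\beta'+\omega})<\gamma$, some $y<z$ lies outside $Z_{\beta'+\omega}$. Form the
elements $y^\xi$ with $\beta'$ in place of $\beta$. Case (ii) must hold for $y$. The
replaced entries, old and new, are above all entries of $z$ in argument $j$. So
indiscernibility gives $y^\xi<z$ for all $\xi$, and again the position of $z$ is at
least $\lambda$. \eop

\subsection{A bound on ordinals of trees}

For a tree $t$ over $\Sigma$, let $\Live(t)$ be the least set of nodes that contains
the root and has the following property: if it contains the root of a subtree
$D(t_1,\ldots,t_k)$, and $j$ is live in $D(\val(t_1),\ldots,\val(t_k))$, then it
contains the root of $t_j$. The subtree of $\Live(t)$ at one of its nodes is
$\Live(t')$, where $t'$ is the subtree of $t$ at that node.

\begin{theorem}\label{treebound}
If $\val(t)$ is well-ordered, then $s=s(\Live(t))$ exists and
\[
\ot(\val(t))<C(s+1).
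\]
\end{theorem}
\pf By Lemma~\ref{live}(a), the values at all nodes of $\Live(t)$ are
well-ordered. If $\val(t)$ is finite, then $\Live(t)$ is a single node and there is
nothing to prove. Otherwise, start at the root and move to a live child with the
same value of $\lambda$ as long as there is one. By Lemma~\ref{live}(a,b),
$\lambda$ is smaller at the root of each side tree of this path. So $s$ exists, by
induction on $\lambda(\val(t))$.

We prove the bound by induction on $s$. Let $\gamma=C(s)$. Choose a path in
$\Live(t)$ that witnesses $s$, and let $t_0,t_1,\ldots$ be the subtrees of $t$
along it. By the induction hypothesis, the values at the roots of the side trees
have order types less than $\gamma$. If the path is finite, then
Lemma~\ref{live}(c), applied from its end to the root, gives $\ot(\val(t))<\gamma$.

Suppose that the path is infinite. The ordinals $\lambda(\val(t_i))$ do not
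increase, so they have a constant value $\lambda$ for $i\geq i_0$, say. Assume that
$\lambda>\gamma$. We claim that for all $n$ and all $i\geq i_0$, the set $\val_n(t_i)$
contains no middle element of $\val(t_i)$. For $n=0$ the set is empty. The claim
for $n+1$ and $i$ follows from the claim for $n$ and $i+1$, by (\ref{eq-approx})
and Lemma~\ref{middle}. But then $\val(t_{i_0})$ has no element in position
$\gamma$, which contradicts $\lambda>\gamma$.

Thus $\lambda\leq\gamma$, and $\ot(\val(t_{i_0}))<\gamma+\omega<C(s+1)$. Now apply
Lemma~\ref{live}(c), with the closed ordinal $C(s+1)$, to
$t_{i_0-1},\ldots,t_0$. \eop

\section{From schemes to Strahler numbers}\label{sec-schemes}

\subsection{Arbitrary operations}

We use a consequence of the theorems of de Jongh and Parikh \cite{dJP} on maximal
order types of sums and products. Let $W$ be a finite disjoint union of powers
$(\omega+1)^k$, each ordered componentwise. Then every linear extension of a subset
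of $W$ is a well-order of type at most the natural sum of the corresponding natural
powers of $\omega+1$. In particular, its type is less than $\omega^\omega$.

\begin{proposition}\label{firstorder}
Let $t$ be generated by a scheme over $\Sigma$, and let $\val(t)$ be well-ordered.
If the scheme has order $0$, then $s(\Live(t))<\theta_0$. If it has order $1$, then
$s(\Live(t))<\theta_2$.
\end{proposition}
\pf At order $0$, the tree $t$ has finitely many distinct subtrees, so the claim
follows from Lemma~\ref{strahler}(b).

Let the scheme have order $1$. A closed ground term has the form
$M=F\,M_1\cdots M_k$, where $F$ is a symbol or a nonterminal. Its tree is obtained
from $U=T(F\,x_1\cdots x_k)$ by substituting $T(M_i)$ for $x_i$. Let
$\bar m\in(\omega+1)^k$ list the sizes of the values of the $M_i$. The size of the
value of $T(M)$ at any node of $U$ is a monotone function of $\bar m$. Indeed, this
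holds for each finite truncation of $U$, and the size for $U$ is the supremum of
the sizes for the truncations. Consequently, the nodes of $U$ that belong to
$\Live(T(M))$ form a tree $B(F,\bar m)$ that depends only on $F$ and $\bar m$, and
grows with $\bar m$. We obtain $\Live(T(M))$ from it by replacing each leaf $x_i$ by
$\Live(T(M_i))$.

Let $\deg\alpha$ be the leading exponent in the Cantor normal form of $\alpha$,
with $\deg0=0$. Then $\deg(\mu+1+\nu)=\max(\deg\mu,\deg\nu)$. Let $\Lambda$ be the
set of all ordinals $\deg s(B(F,\bar m))$, for those pairs $(F,\bar m)$ for which
this is defined. Suppose that $s(\Live(T(M)))$ exists. By
Lemma~\ref{strahler}(a,c), its degree is the maximum of $\deg s(B(F,\bar m))$ and
of the ordinals $\deg s(\Live(T(M_i)))$ such that $x_i$ occurs in $B(F,\bar m)$. By
induction on $M$, this degree belongs to $\Lambda$.

Let $\delta=\deg s(\Live(t))$. Every subtree of $t$ is the tree of a closed ground
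term, so Lemma~\ref{strahler}(b) shows that $\Lambda$ contains every
$\beta\leq\delta$. For each such $\beta$, choose a pair $(F,\bar m)$ with
$\deg s(B(F,\bar m))=\beta$. The pairs lie in a finite disjoint union of powers of
$\omega+1$, with one component for each $F$. Since $B(F,\bar m)$ grows with $\bar m$,
ordering the chosen pairs by $\beta$ extends their componentwise order. Hence
$\delta<\omega^\omega$, and $s(\Live(t))<\omega^{\delta+1}<\theta_2$. \eop

\subsection{Dilators}

\textit{In this subsection all operations of $\Sigma$ are dilators.} We show that
a finite amount of information about sizes is then enough.

Call a pattern \textbf{injective} if distinct lists of entries give distinct
instances. All places of such a pattern are moving. Given $z\in D(\bar X)$, choose
a minimal finite $\bar Y\subseteq\bar X$ with $z\in D(\bar Y)$. The corresponding
pattern $d$ is injective. Indeed, if $d(a)=d(a')$ with $a\neq a'$, then this
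element lies in $D(a\cap a')$, contrary to minimality. So every element, and in
particular every pattern, is an instance of an injective pattern. It follows that
$j$ is active in $D(\bar X)$ if and only if some injective pattern with $m_j>0$
fits $\bar X$.

By Dickson's lemma, for each $D\in\Sigma$ and each $j$, the shapes of the injective
patterns with $m_j>0$ have finitely many minimal members. Let $b\geq1$ bound the
entries of all these minimal shapes. The \textbf{truncated size} of $X$ is
$\min(|X|,2b+1)$. Argument $j$ is \textbf{heavy} in $D(\bar X)$ if it is active and
$|X_j|\geq2b+1$. Every live argument is heavy.

\begin{lemma}\label{heavy}
Let $D\in\Sigma$, and let $\bar q$ list the truncated sizes of $\bar X$.
\begin{itemize}
\item[(a)] The set of heavy arguments and the truncated size of $D(\bar X)$ depend
only on $D$ and $\bar q$.
\item[(b)] If there are heavy arguments, one of them, $p=p(D,\bar q)$, has the
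following property. Whenever $D(\bar X)$ is well-ordered and $j$ is heavy, $X_j$ is
well-ordered and $\ot(X_j)\leq\ot(D(\bar X))$. The inequality is strict if $j\neq p$.
\end{itemize}
\end{lemma}
\pf By the choice of $b$, activity depends only on $D$ and $\bar q$. For each heavy
$j$, fix a fitting injective pattern $d_j$, depending only on $D$ and $\bar q$, whose
shape has $m_j>0$ and all entries at most $b$. Counting its instances gives
\begin{equation}\label{eq-count}
|D(\bar X)|\geq|X_j|,
\end{equation}
since $0<m_j<|X_j|$. So if some argument is heavy, the truncated size of
$D(\bar X)$ is $2b+1$. If none is, then no fitting injective pattern has a place in
an argument of size at least $2b+1$. These arguments may then be replaced by
$\emptyset$ without changing $D(\bar X)$. This proves (a).

For (b), a heavy $X_j$ is finite or live, and hence well-ordered. Identify it with
an ordinal $\alpha_j$. In each $X_i$, choose an increasing list of $\min(b,|X_i|)$
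elements, taking $0,\ldots,b-1$ when $i$ is heavy. Fill the places of $d_j$ with
initial parts of these lists, except that the last place in argument $j$ receives
some $\xi\in[b,\alpha_j)$. Let $A_j$ be the set of the resulting instances. By
Lemma~\ref{mono}, it has order type $\alpha_j$ if $\alpha_j$ is infinite, and
$\alpha_j-b$ otherwise. Together with (\ref{eq-count}), this gives
$\alpha_j\leq\ot(D(\bar X))$.

For distinct heavy $j,j'$, indiscernibility shows that the comparison of an element
of $A_j$ with an element of $A_{j'}$ depends only on $D,\bar q,j,j'$. It is not
equality, as each set has at least $b+1\geq2$ elements. So the sets $A_j$ follow one
another in an order determined by $D$ and $\bar q$. Let $A_p$ be the last. For
$j\neq p$, the set $A_j$ is followed by at least $b+1$ elements, so
$\alpha_j<\ot(D(\bar X))$. \eop

We need two facts about schemes over an arbitrary finite ranked alphabet. Both are
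proved in the Appendix. A \textbf{finite algebra} is a finite chain $Q$ with a
monotone operation for each symbol. The value of a tree in $Q$ is the maximum of
the values of its finite truncations, where $\bot$ denotes the least element. The
first fact is a known form of reflection \cite{BCOS,Haddad,SW}.

\begin{lemma}\label{annotate}
Let $t$ be generated by a scheme of order $n$, and let $Q$ be a finite algebra.
Add to each symbol in $t$ the list of the values in $Q$ of its immediate subtrees.
The resulting tree is generated by a scheme of order $n$.
\end{lemma}

An alphabet is \textbf{colored} if each argument of each symbol is declared
\textbf{blocked}, \textbf{plain} or \textbf{marked}. The edges of a tree inherit
these colors. A node is \textbf{reachable} if the path to it has no blocked edge. A
tree is \textbf{tame} if no path of reachable nodes has infinitely many marked
edges. The \textbf{height} of a tame tree is defined by well-founded recursion:
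\[
\hgt(t)=\sup_v\,(\hgt(t_v)+1).
\]
Here $v$ ranges over the reachable nodes entered by a marked edge, and $t_v$ is the
subtree at $v$.

\begin{lemma}\label{height}
A tame tree generated by a scheme of order $n$ has height less than $\theta_n$.
\end{lemma}

\begin{proposition}\label{higher}
Let $t$ be generated by a scheme of order $n$ over a signature of dilators. If
$\val(t)$ is well-ordered, then $s(\Live(t))<\theta_n$.
\end{proposition}
\pf By Lemma~\ref{heavy}(a), the truncated sizes form a finite algebra. The value
of a tree $t'$ in this algebra is the truncated size of $\val(t')$, because
$|\val(t')|=\sup_r|\val_r(t')|$. Annotate $t$ as in Lemma~\ref{annotate}, and color
each symbol $(D,\bar q)$ as follows. Argument $p(D,\bar q)$, if defined, is plain.
The other heavy arguments are marked, and the remaining arguments are blocked.

By Lemma~\ref{heavy}(b), the values at reachable nodes are well-ordered. Their order
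types do not increase along plain edges, and they decrease along marked edges. So
the annotated tree is tame, and its height $h$ is less than $\theta_n$.

The tree of reachable nodes has Strahler number at most $h$. To see this, follow
the plain edges from the root. Every side tree is entered by a marked edge, so
induction on $h$ applies. Finally, all nodes of $\Live(t)$ are reachable, and
Lemma~\ref{strahler}(a) gives $s(\Live(t))\leq h$. \eop

\subsection{The main theorems}

\begin{theorem}\label{main}
Let $\Sigma$ be a signature of dilators, and let $n\geq1$. Every $n$-definable
ordinal is less than $C(\theta_n)$, and $C(\theta_n)$ is the supremum of the
$n$-definable ordinals. If $\Sigma$ is gapless, an ordinal is $n$-definable if and
only if it is less than $C(\theta_n)$.
\end{theorem}
\pf The upper bound follows from Theorem~\ref{treebound} and
Proposition~\ref{higher}, since $\theta_n$ is a limit ordinal. The rest follows from
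Proposition~\ref{lower}, the continuity of $C$, and Lemma~\ref{gapless}. \eop

Since $\sup_n\theta_n=\varepsilon_0$, substituting (\ref{eq-C}) gives the table in the
Introduction. In particular:

\begin{corollary}
Over $1$, sum, product and $\omega^X$, an ordinal is $1$-definable if and only if it
is less than $\varepsilon_{\omega^\omega}$. It is definable at some order if and only
if it is less than $\varepsilon_{\varepsilon_0}$. \eop
\end{corollary}

\begin{theorem}\label{main2}
Let $\Sigma$ be an arbitrary signature.
\begin{itemize}
\item[(a)] Every $0$-definable ordinal is less than $C(\omega)$.
\item[(b)] Every $1$-definable ordinal is less than $C(\ooo)$. If
$\pred,\gd\in\Sigma$, this bound is their supremum. If moreover $\Sigma$ is gapless,
all smaller ordinals are $1$-definable.
\item[(c)] If $\pred,\gd\in\Sigma$, every computable ordinal is $2$-definable.
\end{itemize}
\end{theorem}
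\pf The upper bounds follow from Theorem~\ref{treebound} and
Proposition~\ref{firstorder}. The other statements follow from
Propositions~\ref{lower1} and~\ref{lower2} and Lemma~\ref{gapless}. \eop

\section{Conclusion}\label{sec-conclude}

The bound $\ooo$ of \cite{BE} has two independent ingredients. The exponent
$\omega^\omega$ measures first-order recursion, and the function
$\alpha\mapsto\omega^\alpha$ comes from the sum operation. We have shown that each can
be varied separately: over any signature of dilators, recursion of order $n\geq1$
reaches exactly the first $\theta_n$ closed ordinals. Without preservation of
intersections, first-order recursion can gain exactly one exponential in this
count, and second-order recursion can simulate counter machines.

Several questions remain. For signatures that are not gapless, we have found the
supremum of the definable ordinals but not the set itself. At order $0$, the bound
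$C(\omega)$ is the supremum for $\{1,+\}$, but we have not determined the signatures
for which this is so. For an arbitrary signature, the supremum at order $1$ lies
between $C(\omega^\omega)$ and $C(\ooo)$. Can it lie strictly between them? Finally,
is there an analogue of Theorem~\ref{main} for the Hausdorff rank, with operations
that preserve scattered orders in place of well-orders?

\section*{Appendix}

Here we prove Lemmas~\ref{annotate} and~\ref{height}.

For a finite algebra $Q$, let $Q_o=Q$, and let $Q_{\sigma\to\tau}$ be the finite
lattice of monotone maps $Q_\sigma\to Q_\tau$. Interpret the nonterminals of a scheme
by the least solution of its equations. Then each term $M$ of type $\tau$ has a value
$\sem{M}_\nu\in Q_\tau$ under a valuation $\nu$ of its variables. We use the standard
approximation theorem for this semantics (see, for example, \cite{SW}): if $M$ and
its variables are ground, then $\sem{M}_\nu$ is the value of the tree $T(M)$ in $Q$
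under $\nu$.

\medskip
\noindent{\sl Proof of Lemma~\ref{annotate}.\/}
For $\tau=\tau_1\to\cdots\to\tau_m\to o$, put
\begin{equation}\label{eq-types}
A(\tau)=Q_{\tau_1}\times\cdots\times Q_{\tau_m},\qquad
\tau^*=(\tau_1^*)^{A(\tau_1)}\to\cdots\to(\tau_m^*)^{A(\tau_m)}\to o,
\end{equation}
where an exponent indicates one argument for each of its elements. The types $\tau$
and $\tau^*$ have the same order.

For a term $M$ of type $\tau$, a valuation $\nu$, and $\bar q\in A(\tau)$, we define a
term $M^\nu_{\bar q}$ of type $\tau^*$. A symbol, variable or nonterminal $f$ is
translated to a new one, $f_{\bar q}$. If $L$ has type $\sigma$, then
\begin{equation}\label{eq-app}
(KL)^\nu_{\bar q}=K^\nu_{(\sem{L}_\nu,\bar q)}\ (L^\nu_{\bar r})_{\bar r\in A(\sigma)}.
\end{equation}
We omit $\nu$ for closed terms, and $\bar q$ when it is empty; when both are omitted
we write $M^*$. An equation $F\,y_1\cdots y_m=t_F$ gives, for each $\bar q$, the equation
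\begin{equation}\label{eq-rule}
F_{\bar q}\ (y_{1,\bar r})_{\bar r}\cdots(y_{m,\bar r})_{\bar r}=t_F^\nu,
\qquad\text{where }\nu(y_i)=q_i.
\end{equation}

Let $N_1,\ldots,N_m$ be closed terms with $\sem{N_i}=\nu(y_i)$. Induction on $M$ shows
that
\begin{equation}\label{eq-subst}
(M[N_i/y_i])_{\bar q}=M^\nu_{\bar q}\,[(N_i)_{\bar r}/y_{i,\bar r}].
\end{equation}
Hence, if a closed ground term $M$ rewrites at its head to $M'$, then $M^*$ rewrites
at its head to $(M')^*$. For a symbol $f$, the translation of $f\,M_1\cdots M_k$ is
$f_{\bar q}\,M_1^*\cdots M_k^*$, where $q_j=\sem{M_j}$ is the value of $T(M_j)$. So the
new scheme generates the annotated tree. \eop

\noindent{\sl Proof of Lemma~\ref{height}.\/}
A tree generated at order $0$ has finitely many distinct subtrees. If it is tame,
the subtrees entered by marked edges along a path of reachable nodes are pairwise
distinct. So its height is finite.

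For $n\geq1$, we turn a scheme of order $n$ that generates a tame tree $t$ into a
scheme of order $n-1$ that generates a tame tree $t'$ with
\[
\hgt(t)\leq\omega^{\hgt(t')}.
\]
The lemma then follows by induction. The translation removes the trailing ground
arguments, as do those of Asada and Kobayashi \cite{AK} and Parys \cite{Parys}.

\medskip
\noindent\emph{The translation.}
Add a constant $e$ to the alphabet, and write $0,1,2$ for the colors blocked, plain
and marked. Make $Q=\{0<1<2\}$ a finite algebra as follows. Let $c*q=0$ if $c=0$ or
$q=0$, and $c*q=\max(c,q)$ otherwise. A symbol whose arguments have colors
$c_1,\ldots,c_k$ denotes the map $\bar q\mapsto\max_j(c_j*q_j)$; constants denote $0$.
Consider a tree with one variable $x$, and give $x$ the value $1$. The tree has value
$0$ if no leaf $x$ is reachable, value $2$ if some leaf $x$ is reachable through a
marked edge, and value $1$ otherwise.

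Each type is uniquely of the form $\tau=\tau_1\to\cdots\to\tau_m\to o^\ell\to o$ with
$m=0$ or $\tau_m\neq o$. Define $A(\tau)$ and $\tau^*$ by (\ref{eq-types}), now ignoring
the last $\ell$ arguments. If $\tau$ has order at most $1$, then $\tau^*=o$. Otherwise
the order drops by one.

The new alphabet consists of $e$ and binary symbols $g_0,g_1,g_2$. The first argument
of $g_c$ is plain, and the second has color $c$. Every old symbol is translated to
$e$. Variables and nonterminals are translated as before. An application $KL$ is
translated by (\ref{eq-app}) if the type of $K$ has order at least $2$. If it has
order $1$, then
\[
(KL)^\nu=g_c\ K^\nu\ L^\nu,\qquad\text{where }c=\sem{K}_\nu(1,0,\ldots,0).
\]
In an equation $F\,y_1\cdots y_m\,z_1\cdots z_\ell=t_F$, first replace the trailing
ground variables $z_i$ in $t_F$ by $e$, and then use (\ref{eq-rule}). The identity
(\ref{eq-subst}) holds again, and the new scheme has order $n-1$.

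For a closed term $M$ of type $o^\ell\to o$, $\ell\geq0$, write
\[
t(M)=T(M\,e\cdots e),\qquad t'(M)=T(M^*).
\]
Exactly one of the following cases holds.
\begin{enumerate}
\item $M$ is a symbol. Then $t(M)=M(e,\ldots,e)$ and $t'(M)=e$.
\item $M=F\,N_1\cdots N_m$, where precisely the trailing ground arguments of $F$ are
missing. Let $M'=t_F[\bar N/\bar y,\,e/\bar z]$. Then $M\,e\cdots e$ rewrites in one
step to $M'$, and $M^*$ rewrites in one step to $(M')^*$. So $t(M)=t(M')$ and
$t'(M)=t'(M')$.
\item $M=KL$, where the type of $K$ has order $1$. Let $U=T(K\,x\,e\cdots e)$, and let
$c$ be the value of $U$ in $Q$ for $x=1$. Writing $U[\cdot]$ for substitution for $x$,
we have
\[
t(M)=U[t(L)],\qquad t(K)=U[e],\qquad t'(M)=g_c(t'(K),t'(L)).
\]
\end{enumerate}

\noindent\emph{If $t(M)$ is tame, so is $t'(M)$.}
In case 3, $t(K)$ is tame and $\hgt(t(K))\leq\hgt(t(M))$. If $c\geq1$, the same holds
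for $L$, and the inequality is strict if $c=2$. An endless repetition of case 2 gives
$t'(M)=\bot$. So the reachable nodes of $t'(M)$ correspond to terms $M_1$ for which
$t(M_1)$ is tame. Along a path, $\hgt(t(M_1))$ never increases, and it decreases at
every marked edge. Thus the path has finitely many marked edges.

\medskip
\noindent\emph{The bound on the height.}
First note that, whenever the trees involved are tame,
\begin{equation}\label{eq-ht}
\hgt(U[V])\leq\hgt(V)+\hgt(U[e]).
\end{equation}
This follows by induction on $\hgt(U[e])$. A reachable node of $U[V]$ that is entered
by a marked edge either is a node of $U$, where the induction hypothesis applies, or
lies strictly inside a copy of $V$, where its subtree has height less than $\hgt(V)$.

We now prove by induction on $\beta$ that if $t(M)$ is tame and
$\hgt(t'(M))\leq\beta$, then $\hgt(t(M))\leq\omega^\beta$. Let $v$ be a reachable node
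of $t(M)$ entered by a marked edge. We must show that
\[
\hgt(t(M)_v)<\omega^\beta.
\]
Let $r$ be the number of head rewriting steps needed to produce the labels of the
proper ancestors of $v$, starting from $M\,e\cdots e$. We argue for all $M$ and $v$ by
a subsidiary induction on the pair $(r,\text{size of }M)$, ordered lexicographically.

In case 1, the subtree at $v$ is $e$, which has height $0$. In case 2, passing to $M'$
decreases $r$. In case 3, rewriting along the path to $v$ proceeds as for
$K\,x\,e\cdots e$ until $x$ is reached, and from then on as for $L$. So passing to $K$
or to $L$ below does not increase $r$, and it decreases the size of the term.

If $v$ lies strictly below a leaf $x$ of $U$, then $c\geq1$. Hence $t(L)$ is tame and
$\hgt(t'(L))\leq\beta$, and the subsidiary hypothesis for $L$ gives the claim.

Otherwise $v$ is a node of $U$, and $t(M)_v=U_v[t(L)]$. The subsidiary hypothesis for
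$K$ gives $\hgt(U_v[e])<\omega^\beta$. If no leaf $x$ is reachable in $U_v$, we are done.
If one is, then it is reachable in $U$ through the marked edge entering $v$, so $c=2$.
Hence $\hgt(t'(L))<\beta$, and the main induction hypothesis gives
$\hgt(t(L))<\omega^\beta$. The ordinals less than $\omega^\beta$ are closed under sum, so
the claim follows from (\ref{eq-ht}).

Taking $M=S$ completes the proof. \eop

\end{document}
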